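\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Monodromy Eigenvalues of Line Arrangements in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie, Yu and Zheng deduced from Hirzebruch's inequality that the monodromy eigenvalues on the first cohomology of the Milnor fiber of an essential complex line arrangement have order at most five. We extend their theorem to all characteristics, although Hirzebruch's inequality does not extend. An eigenvalue of order $m\geq6$ requires characteristic $p>0$ and more than $(m-3)(q+1)$ lines, where $q$ is the least power of $p$ with $q\geq m-1$. For $p\nmid m$ it does occur with $mq$ lines. In particular, the bound five holds for at most $3p+3$ lines. These results follow from a vanishing theorem for local systems of arbitrary rank. Over $\CC$, that theorem imposes conditions only along the lines and at the points of multiplicity three, four and five.
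\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $K$ be an algebraically closed field of characteristic $p\geq0$, and let $\calA=\{l_1,\dots,l_d\}$ be a set of $d$ distinct lines in $\PP^2_K$, with complement $U$. Write $\calL_2$ for the set of intersection points and $\mult(z)$ for the number of lines through $z$. The arrangement is \textbf{essential} if $\#\calL_2>1$. Choose an equation $L_i$ of each $l_i$ and put $Q=\prod L_i$. The Milnor fiber is $F=\{Q=1\}\subset K^3$, and its monodromy $h$ is multiplication by a generator of the group of $d$-th roots of unity in $K$. Fix a prime $\ell\neq p$ not dividing $d$, and let $H^1(F)_\zeta$ be the $\zeta$-eigenspace of $h^*$ on the \'etale cohomology group $H^1(F,\overline{\QQ}_\ell)$. The symbol $\zeta_m$ denotes a primitive $m$-th root of unity. It can be an eigenvalue only if $m\mid d$ and $p\nmid m$. For $K=\CC$ we recover the usual monodromy eigenspaces.

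Papadima and Suciu \cite[Conjecture 1.9]{PS} conjectured that essential complex arrangements have no eigenvalue of prime power order $m\geq5$. Xie, Yu and Zheng \cite{XYZ} excluded all orders $m\geq6$. They first obtain a combinatorial vanishing criterion from Hodge theory. They then verify it using Hirzebruch's inequality \cite{Hir}, which rests on the Bogomolov--Miyaoka--Yau inequality. In positive characteristic Hirzebruch's inequality is false, and so is the bound on $m$. This raises the following question.

\begin{ques}\label{ques}
How many lines does an essential arrangement in characteristic $p$ need in order to have a monodromy eigenvalue of a given order $m\geq6$?
\end{ques}

We approach it through local systems. Let $\pi\colon Y\to\PP^2$ be the blowup at the points of multiplicity at least three, with exceptional curves $E_z$ and strict transforms $\widetilde{l_i}$. Let $\calV$ be a local system on $U$ that is tamely ramified along these curves. We call $l_i$, respectively $z$, \textbf{resonant} if the local monodromy of $\calV$ around $\widetilde{l_i}$, respectively $E_z$, fixes a nonzero vector. Over $\CC$, vanishing theorems under various nonresonance conditions can be found in \cite{CDO} and \cite{Xie}. Our main result is the following.

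\begin{thm}\label{thm: main}
Let $\calA$ be essential and let $m\geq6$. Let $\calV$ be a tame local system of any rank on $U$, with coefficients in a finite field of characteristic different from $p$. Suppose that no line is resonant and that every resonant point has multiplicity at least $m$. If $H^1(U,\calV)\neq0$, then $p>0$ and
\[
d>(m-3)(q+1)
\]
for some power $q>1$ of $p$. If $m\geq7$, one can take $q\geq m-1$.
\end{thm}

For Milnor fibers this answers Question \ref{ques} up to a factor $1-3/m$, uniformly in $p$.

\begin{thm}[=Theorem \ref{thm: Milnor} and Proposition \ref{prop: sharp}]\label{thm: intro Milnor}
Let $m\geq6$ and $p\nmid m$. If $p>0$, let $q$ be the least power of $p$ with $q\geq m-1$.
\begin{enumerate}
\item If $\calA$ is essential and $H^1(F)_{\zeta_m}\neq0$, then $p>0$ and $d>(m-3)(q+1)$.
\item If $p>0$, some essential arrangement of $mq$ lines has $H^1(F)_{\zeta_m}\neq0$. When $m=q+1$, no essential arrangement with fewer lines has this property.
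\end{enumerate}
\end{thm}

The case $K=\CC$ is the theorem of \cite{XYZ}. In characteristic $p>0$, all eigenvalues of an essential arrangement still have order at most five when $d\leq3p+3$, and for $p\geq5$ this fails when $d=6p$. Theorem \ref{thm: main} also gives more than \cite{XYZ} for complex arrangements.

\begin{cor}[=Corollary \ref{cor: complex}]
Let $\calA$ be an essential arrangement in $\CC\PP^2$, and let $\calV$ be a local system of finite rank on $U$ over any field. If no line and no point of multiplicity $3$, $4$ or $5$ is resonant, then $H^1(U,\calV)=0$.
\end{cor}

We do not decide whether order five occurs over $\CC$. For $m<q+1$ we also do not determine the exact minimum in Question \ref{ques}.

The proof extends the criterion of \cite{XYZ} by a connectedness argument of the kind used by Nori \cite{Nori}. In place of Hirzebruch's inequality we use a vector field of least degree tangent to $\calA$, whose degree is bounded as in du Plessis--Wall \cite{dPW}. In characteristic zero, the number of its invariant lines is bounded by the degree of its inflection curve \cite{Per}. This bound has recently been applied to Terao's conjecture in \cite{AS} and \cite{MSS}. In characteristic $p$ the inflection polynomial can vanish identically. We then pass to contact of higher order, in the spirit of St\"ohr--Voloch \cite{SV}, and this is where $q$ appears. For general incidence bounds in positive characteristic, see Lewko \cite{Lew}.

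\section{Vector fields tangent to line arrangements}\label{sec: fields}

A \textbf{vector field of degree $e$} is a nonzero section $\theta$ of $T_{\PP^2}(e-1)$. It is represented by a triple $\theta(X)$ of forms of degree $e$ in $X=(X_0,X_1,X_2)$, modulo multiples of $X$. On the line $\xi\cdot X=0$, the expression $\xi\cdot\theta(X)$ is a binary form of degree $e$, which we call the \textbf{tangency form}. The line is \textbf{invariant} if this form is zero. If $\theta$ has finitely many zeros, their number, counted with multiplicity, is $c_2(T_{\PP^2}(e-1))=e^2+e+1$. We will also use the following observation in affine coordinates:
\begin{equation}\label{eq: radial}
\text{if }\theta=P_1\partial_x+P_2\partial_y,\text{ each invariant line through }0\text{ divides }xP_2-yP_1.
\end{equation}

Let $\calE_\calA\subset T_{\PP^2}(-1)$ be the subsheaf of sections tangent to all lines of $\calA$. It is reflexive, hence a vector bundle of rank two.

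\begin{lem}\label{lem: Chern}
Put $c=\sum_{z\in\calL_2}(\mult(z)-1)-d+1$. Then $c_1(\calE_\calA)=1-d$ and $c_2(\calE_\calA)=c$. If $(d-1)^2-4c>1$, then the least degree $r$ of a vector field leaving all lines of $\calA$ invariant satisfies
\[
r\leq(d-3)/2\qquad\text{and}\qquad r(d-1-r)\leq c.
\]
\end{lem}

\begin{proof}
The formulas for the Chern classes hold for $d=0$. If $l\in\calA$ contains $s$ points of $\calL_2$, restriction to $l$ gives an exact sequence
\[
0\longrightarrow\calE_{\calA\setminus\{l\}}(-1)\longrightarrow\calE_\calA\longrightarrow\calO_l(1-s)\longrightarrow0.
\]
Surjectivity at a point of $\calL_2$ is seen from the radial vector field centered there. Thus adding $l$ lowers $c_1$ by $1$ and raises $c_2$ by $s-1$, and the formulas follow by induction.

Riemann--Roch and Serre duality give
\[
\chi(\calE_\calA(j))=\Big(j-\frac{d-4}{2}\Big)^2+\frac{(d-1)^2-4c-1}{4},\qquad h^2(\calE_\calA(j))=h^0(\calE_\calA(d-4-j)).
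\]
For $j=\lfloor(d-3)/2\rfloor$ the Euler characteristic is positive and $d-4-j\leq j$. Hence $r\leq j$. By minimality, a nonzero section of $\calE_\calA(r)$ has finitely many zeros. So $0\leq c_2(\calE_\calA(r))=c-r(d-1-r)$.
\end{proof}

The next proposition is the only step of the counting argument in which the characteristic matters.

\begin{prop}\label{prop: contact}
Let $\theta$ be a vector field of degree $e\geq1$ with finitely many zeros. There is a divisor $q$ of $e$, equal to $1$ if $p=0$ and to a power of $p$ (possibly $1$) otherwise, with the following properties.
\begin{enumerate}
\item There are at most $(q+2)e-q+1$ invariant lines.
\item If $q>1$, at most $(e-q)(e+2)/q$ points lie on $q+2$ or more invariant lines.
\end{enumerate}
\end{prop}

\begin{proof}
In the flag variety $\{\xi\cdot X=0\}\subset\PP^2\times\check\PP^2$, consider the divisor $\Gamma$ defined by $\xi\cdot\theta(X)=0$. Its projection to $\PP^2$ is an isomorphism away from the zeros of $\theta$, and the part of $\Gamma$ over those zeros has dimension one. So $\Gamma$ is integral. Since $e\geq1$, it maps onto $\check\PP^2$. Therefore the tangency form on the generic line is irreducible over $K(\check\PP^2)$. Let $q$ be its degree of inseparability. Then $q\mid e$, the form is a polynomial in the $q$-th powers of the coordinates on the line, and each of its roots has multiplicity exactly $q$.

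The generic point of $\Gamma$ consists of the generic point $X$ and the line spanned by $X$ and $\theta(X)$. Consequently
\[
\det\big(X,\ \theta(X),\ \theta(X+t\theta(X))\big)=t^q\,T(X)+O(t^{q+1})
\]
for a nonzero form $T$, whose degree is $2e+1+q(e-1)=(q+2)e-q+1$. If $X$ lies on an invariant line, the three vectors lie in the corresponding plane of $K^3$. Hence every invariant line divides $T$, which proves (1).

Now let $q>1$ and $j=e/q$. We claim that $\theta$ has a representative $(A_0^q,A_1^q,A_2^q)$. Let $V$ be the space of linear forms in $X$, and let $\mathcal{Q}=(V\otimes\calO)/\calO(-1)$ be the bundle on $\check\PP^2$ of linear forms on the varying line. Write $\Phi$ for the $q$-th power Frobenius of $\check\PP^2$. The tangency form is a section of $\Sym^e\mathcal{Q}\otimes\calO(1)$. It lies generically, and therefore everywhere, in the subbundle $\Phi^*\Sym^j\mathcal{Q}\otimes\calO(1)$ spanned by $q$-th powers. The kernel of the surjection
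\[
\Phi^*(\Sym^jV\otimes\calO)\otimes\calO(1)\longrightarrow\Phi^*\Sym^j\mathcal{Q}\otimes\calO(1)
\]
is a direct sum of copies of $\calO(1-q)$, so its $H^1$ vanishes. The section thus lifts to an expression $\sum\xi_iA_i(X)^q$. This agrees with $\xi\cdot\theta(X)$ on the flag variety, and the claim follows.

Let $z$ be a zero of $\theta$. As $K$ is perfect, the claim is preserved by linear changes of coordinates. So in affine coordinates centered at $z$ we have
\[
\theta=P_1\partial_x+P_2\partial_y,\qquad P_1=\alpha^q-x\gamma^q,\qquad P_2=\beta^q-y\gamma^q
\]
for polynomials $\alpha,\beta,\gamma$. In this chart $T$ is the coefficient of $t^q$ in
\[
P_1\cdot P_2(x+tP_1,y+tP_2)-P_2\cdot P_1(x+tP_1,y+tP_2).
\]
Writing $\theta f=P_1f_x+P_2f_y$, we obtain
\begin{equation}\label{eq: T}
T=P_1(\theta\beta)^q-P_2(\theta\alpha)^q+(xP_2-yP_1)(\theta\gamma)^q.
\end{equation}
Let $\fm$ be the maximal ideal of $\calO_z$, let $I=(P_1,P_2)$, and put $\nu_z=\dim\calO_z/I$. By \eqref{eq: T}, $T\in I^{q+1}$.

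Suppose that $z$ lies on at least $q+2$ invariant lines. By \eqref{eq: radial},
\[
xP_2-yP_1=x\beta^q-y\alpha^q\in\fm^{q+2}.
\]
Since $q>1$, the polynomials $x\beta^q$ and $y\alpha^q$ have no monomial in common. Hence $\alpha,\beta\in\fm^2$ and $\theta\alpha,\theta\beta\in\fm I$. Now \eqref{eq: T} gives
\begin{equation}\label{eq: two cases}
\begin{cases}
I=\fm\ \text{ and }\ T\in\fm^qI^{q+1}, &\text{if }\gamma(z)\neq0,\\
I\subset\fm^q\ \text{ and }\ T\in\fm I^{q+1}, &\text{if }\gamma(z)=0.
\end{cases}
\end{equation}

The curves $\det(v,X,\theta(X))=0$, with $v\in K^3$, have degree $e+1$ and finitely many base points. Choose one of them, $G$, having no component in common with $T$. At every zero $z$ of $\theta$ we have $G\in I$. Let $w_1,w_2,\dots$ be the valuations of the branches of $G$ at $z$, repeated according to multiplicity. Then $\sum w_i(\fm)$ is the multiplicity of $G$ at $z$. For a general linear combination $G'$ of $P_1$ and $P_2$, we also have
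\[
\sum w_i(I)=\dim\calO_z/(G,G')\geq\nu_z.
\]
So the local intersection number of $T$ and $G$ is at least $(q+1)\nu_z$, and in both cases of \eqref{eq: two cases} it is at least $(q+1)\nu_z+q$. If $s$ is the number of points in (2), B\'ezout's theorem yields
\[
qs\leq(e+1)\big((q+2)e-q+1\big)-(q+1)(e^2+e+1)=(e-q)(e+2).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

We begin with the vanishing criterion. For the monodromy eigenspaces of a complex arrangement it is due to Xie, Yu and Zheng \cite{XYZ}.

\begin{lem}\label{lem: criterion}
Let $\calV$ be a tame local system on $U$ over a finite field of characteristic different from $p$. Suppose that no line is resonant, and let $\Sigma$ be the set of resonant points. If $H^1(U,\calV)\neq0$, then for all positive integers $\lambda_1,\dots,\lambda_d$,
\begin{equation}\label{eq: criterion}
\Big(\sum_{i=1}^d\lambda_i\Big)^2\leq\sum_{z\in\Sigma}\Big(\sum_{l_i\ni z}\lambda_i\Big)^2.
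\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{eq: criterion} fails, and put $\lambda_z=\sum_{l_i\ni z}\lambda_i$. With $H$ the class of a line, the effective divisor
\[
D=\sum_i\lambda_i\widetilde{l_i}+\sum_{z\notin\Sigma,\ \mult(z)\geq3}\lambda_zE_z\ \sim\ \Big(\sum_i\lambda_i\Big)\pi^*H-\sum_{z\in\Sigma}\lambda_zE_z
\]
has $D^2>0$. The positive part $P$ of its Zariski decomposition \cite{Zar} is an effective nef $\QQ$-divisor with $P\leq D$ and $P^2\geq D^2>0$. All components of $P$ are nonresonant.

A class in $H^1(U,\calV)$ is represented by a $\calV$-torsor, which is a finite \'etale cover of $U$. We must show that this cover has a section. It is tame, because wild inertia acts on its fibers by translations, and translations have order prime to $p$. Let $f\colon Z\to Y$ be the normalization of $Y$ in the cover.

Take $y\in\Supp P$. The boundary $Y\setminus U$ has normal crossings, so the tame local fundamental group at $y$ is abelian, by Abhyankar's lemma \cite[Expos\'e XIII, \S5]{SGA}. It acts on a fiber of the torsor by affine transformations. A generator of inertia along a component of $P$ through $y$ has linear part without eigenvalue $1$, so it has exactly one fixed point. By commutativity, the whole group fixes this point. Thus there is exactly one point above $y$ at which $f$ is \'etale.

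These points form an open subset $P'$ of $f^{-1}(\Supp P)$. The map $P'\to\Supp P$ is \'etale and bijective, hence an isomorphism. So $P'$ is complete, and it is also closed in $f^{-1}(\Supp P)$.

Let $Z_0$ be a component of $Z$ meeting $P'$. The pullback of $P$ to a resolution of $Z_0$ is effective and nef, with positive square. Its support is therefore connected. Indeed, a splitting into two nonzero disjoint parts would give orthogonal effective divisors of nonnegative square, one of positive square, contrary to the Hodge index theorem. It follows that $Z_0\cap f^{-1}(\Supp P)\subset P'$. Hence $Z_0\to Y$ has degree one and provides the required section.
\end{proof}

For the rest of this section, assume the hypotheses of Theorem \ref{thm: main} and that $H^1(U,\calV)\neq0$. Enlarging $\Sigma$ preserves \eqref{eq: criterion}, so we may use it with
\[
\Sigma=\{z\in\calL_2\mid\mult(z)\geq m\}.
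\]
In particular $\Sigma\neq\emptyset$ and $d\geq m$.

\begin{lem}\label{lem: small degree}
All lines of $\calA$ are invariant under some vector field of degree $r$ with $m(r+1)<2d$.
\end{lem}

\begin{proof}
Put $n=d/m$. With all $\lambda_i=1$, inequality \eqref{eq: criterion} gives
\[
\sum_{z\in\Sigma}\mult(z)(\mult(z)-1)\geq\frac{m-1}{m}\,d^2.
\]
The same sum over all of $\calL_2$ equals $d(d-1)$. Hence
\[
\sum_{z\in\calL_2}(\mult(z)-1)\leq\frac{d(d-1)}2-\Big(\frac12-\frac1m\Big)\frac{m-1}{m}\,d^2=\frac{3m-2}{2}\,n^2-\frac d2.
\]
Since $m\geq6$, we have $(3m-2)/2\leq2(m-2)$. Put $\varphi(x)=x(d-1-x)$. The number $c$ of Lemma \ref{lem: Chern} satisfies
\[
c\leq2n(d-2n)-\tfrac32d+1<\varphi(2n-1)-1\leq\tfrac14(d-1)^2-1.
\]
That lemma therefore gives $r\leq(d-3)/2$ and $\varphi(r)\leq c<\varphi(2n-1)$. As $\varphi$ is increasing for $x\leq(d-1)/2$, we get $r<2n-1$.
\end{proof}

Divide this vector field by the equation of the divisorial part of its zero scheme in $T_{\PP^2}(r-1)$. The result is a vector field $\theta$ of some degree $e$ with finitely many zeros. Let $\calA_0\subset\calA$ be the set of lines invariant under $\theta$, and put $b=\#\calA_0$ and $k=d-b$. The other $k$ lines divide the factor we removed, so $e+k\leq r$. Lemma \ref{lem: small degree} then gives
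\begin{equation}\label{eq: b}
b>3(r+1)-k\geq3(e+1).
\end{equation}
Let $a_z$ be the number of lines of $\calA_0$ through $z$, and put $\Sigma_0=\{z\mid a_z\geq m\}$. We show next that $\calA_0$ inherits the square sum inequality.

\begin{lem}\label{lem: inherit}
We have $\sum_{z\in\Sigma_0}a_z^2\geq b^2+3k^2$, and $e\geq1$.
\end{lem}

\begin{proof}
Put $c_z=\mult(z)-a_z$. On a line $l\in\calA\setminus\calA_0$ the tangency form is nonzero of degree $e$. It vanishes to order at least $a_z-1$ at each $z\in l$, as one sees from \eqref{eq: radial} by taking $l=\{y=0\}$. Also $\sum_{z\in l\cap\calL_2}(c_z-1)=k-1$. Thus $\sum_{z\in l\cap\calL_2}(\mult(z)-2)\leq e+k-1<r$. Summing over these lines, we get
\begin{equation}\label{eq: transverse}
\sum_{z\in\Sigma}c_z(\mult(z)-2)\leq kr.
\end{equation}

We claim that for nonnegative integers $a,c$ with $M=a+c\geq m$,
\begin{equation}\label{eq: pointwise}
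(a+3c)^2\leq3mc(M-2)+
\begin{cases}a^2,&a\geq m,\\0,&a<m.\end{cases}
\end{equation}
Note that $3M\leq m(M-2)$. This proves the first case, since $(a+3c)^2-a^2\leq9cM$. In the second case fix $M$. By convexity in $a$, it suffices to consider $a=0$ and $a=m-1$. For $a=0$ the claim is again $3M\leq m(M-2)$. For $a=m-1$ we have $c\geq1$, and the right side minus the left side is
\[
(3m-9)c^2+(3m^2-15m+6)c-(m-1)^2\geq2m^2-10m-4>0.
\]

Apply \eqref{eq: criterion} with weight $1$ on $\calA_0$ and weight $3$ on the other lines. By \eqref{eq: transverse}, \eqref{eq: pointwise} and $mr<2d$,
\[
(b+3k)^2\leq\sum_{z\in\Sigma_0}a_z^2+3mkr\leq\sum_{z\in\Sigma_0}a_z^2+6k(b+k).
\]
This is the asserted inequality. If $e=0$, all lines of $\calA_0$ pass through the unique zero of $\theta$, so $\sum_{\Sigma_0}a_z^2\leq b^2$. Then $k=0$ and $\calA$ is not essential, a contradiction.
\end{proof}

\begin{lem}\label{lem: variance}
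Put $E=e+1$ and $\rho=b/E$. Then
\[
\rho>m-3\qquad\text{and}\qquad\#\Sigma_0>\Big(\frac{\rho-1}{\rho+1}\Big)^2E^2.
\]
\end{lem}

\begin{proof}
Let $S=\{z\mid a_z\geq2\}$ and $N=e^2+e+1$. We have
\[
\sum_{z\in S}a_z(a_z-1)=b(b-1),\qquad\#S\leq N,\qquad\sum_{z\in S}(a_z-1)\geq bE-N.
\]
The first relation counts pairs of lines. The second holds because $\theta$ vanishes on $S$. By Lemma \ref{lem: Chern}, the third says that $c_2(\calE_{\calA_0}(e))\geq0$, which holds because $\theta$ is a section of this bundle with finitely many zeros. Now use the identity
\[
(a-\mu)^2=a(a-1)-(2\mu-1)(a-1)+(\mu-1)^2.
\]
For every real $\mu\geq1/2$ it gives
\begin{equation}\label{eq: variance}
\sum_{z\in\Sigma_0}(a_z-\mu)^2\leq\sum_{z\in S}(a_z-\mu)^2\leq b^2+be-2\mu bE+\mu^2N<(b-\mu E)^2+bE.
\end{equation}

Let $W$ be either $b/m$ or $\sqrt{\#\Sigma_0}$. We claim that
\begin{equation}\label{eq: W}
W>\frac{\rho-1}{\rho+1}\,E.
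\end{equation}
We may assume $W<E$. Put $\mu=b/(E+W)$, which exceeds $3/2$ by \eqref{eq: b}. Lemma \ref{lem: inherit} implies
\[
\Big(\sum_{z\in\Sigma_0}(a_z-\mu)^2\Big)^{1/2}\geq b-\mu W=\mu E.
\]
For $W=\sqrt{\#\Sigma_0}$ this is the triangle inequality. For $W=b/m$ it follows from $\mu<m$ and $a_z-\mu\geq a_z(1-\mu/m)$. Since $b-\mu E=\mu W$, inequality \eqref{eq: variance} gives $\mu^2(E^2-W^2)<bE$. Equivalently $\rho(E-W)<E+W$, which is \eqref{eq: W}.

The choice $W=\sqrt{\#\Sigma_0}$ proves the second assertion. The choice $W=b/m$ gives
\[
\rho^2-(m-1)\rho+m>0.
\]
This quadratic takes the value $6-m\leq0$ at both $2$ and $m-3$, so it is nonpositive between them. As $\rho>3$ by \eqref{eq: b}, we conclude that $\rho>m-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $e\geq1$, Proposition \ref{prop: contact} applies to $\theta$ and provides an integer $q\leq e$. By part (1) of that proposition and Lemma \ref{lem: variance},
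\[
m-3<\rho<q+2.
\]
Hence $q\geq m-4\geq2$. So $p>0$, the integer $q$ is a power of $p$, and
\[
d\geq b>(m-3)(e+1)\geq(m-3)(q+1).
\]

Finally, suppose that $m\geq7$ and $q<m-1$. Then $q\geq3$, and every point of $\Sigma_0$ lies on at least $q+2$ invariant lines. Proposition \ref{prop: contact}(2) gives $\#\Sigma_0<E^2/3$. But $\rho>4$, so Lemma \ref{lem: variance} gives $\#\Sigma_0>9E^2/25>E^2/3$. This contradiction completes the proof.
\end{proof}

\section{Applications}

We return to the Milnor fiber. Let $d'$ be the order of $h$. Setting $w=1/L_1$ identifies $F$ with the cover $w^d=Q/L_1^d$ of $U$. This cover is a universal homeomorphism followed by the \'etale cyclic cover $w^{d'}=Q/L_1^d$. Consequently, for $m\mid d'$,
\[
H^1(F)_{\zeta_m}=H^1(U,\calV_{\zeta_m}),
\]
where $\calV_{\zeta_m}$ is the rank one local system attached to a faithful character of the Kummer cover $w^m=Q/L_1^d$. This local system is tame. For $m>1$ no line is resonant, and a point $z$ of multiplicity at least three is resonant exactly when $m\mid\mult(z)$.

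\begin{thm}[=Theorem \ref{thm: intro Milnor}(1)]\label{thm: Milnor}
Let $\calA$ be essential and $m\geq6$. If $H^1(F)_{\zeta_m}\neq0$, then $p>0$ and $d>(m-3)(q+1)$, where $q$ is the least power of $p$ with $q\geq m-1$.
\end{thm}

\begin{proof}
The local system $\calV_{\zeta_m}$ has a model $\calV_R$ over $R=\mathbb{Z}_\ell[\zeta_m]$. Since $\ell\nmid m$, the ring $R/\ell$ is a finite field, and $\calV=\calV_R/\ell$ has the same resonant lines and points as $\calV_{\zeta_m}$. The finitely generated $R$-module $H^1(U,\calV_R)$ is nonzero, and its reduction modulo $\ell$ embeds in $H^1(U,\calV)$. So $H^1(U,\calV)\neq0$.

Theorem \ref{thm: main} now gives $p>0$ and $d>(m-3)(q'+1)$ for a power $q'>1$ of $p$, with $q'\geq m-1$ if $m\geq7$. If $m=6$, then $p\nmid m$ forces $q'\geq p\geq5$. In both cases $q'\geq q$.
\end{proof}

The examples showing how close this is to optimal are the familiar nets formed by parallel classes of a finite affine plane.

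\begin{prop}[=Theorem \ref{thm: intro Milnor}(2)]\label{prop: sharp}
Let $q$ be a power of $p>0$, and let $6\leq m\leq q+1$ with $p\nmid m$. There is an essential arrangement of $mq$ lines with $H^1(F)_{\zeta_m}\neq0$. If $m=q+1$, there is none with fewer lines.
\end{prop}

\begin{proof}
Put $f=X_1^q-X_1X_0^{q-1}$ and $g=X_2^q-X_2X_0^{q-1}$. For $s,t\in\FF_q$, not both zero,
\[
sf+tg=\prod_{c\in\FF_q}(sX_1+tX_2+cX_0).
\]
Choose distinct points $[s_1:t_1],\dots,[s_m:t_m]$ of $\PP^1(\FF_q)$. Then $Q=\prod_i(s_if+t_ig)$ defines an essential arrangement of $mq$ lines. The pair $[f:g]$ defines a dominant map from $U$ to
\[
B=\Big\{[u:v]\in\PP^1\ \Big|\ \prod_i(s_iu+t_iv)\neq0\Big\}.
\]
The local system $\calV_{\zeta_m}$ is the pullback of a rank one local system on $B$ attached to the cover $w^m=\prod_i(s_iu+t_iv)/(s_1u+t_1v)^m$. The latter local system is tame and nontrivial, so its $H^1$ has dimension $-\chi(B)=m-2>0$. The image of $\pi_1(U)$ has finite index in $\pi_1(B)$, so pullback is injective on $H^1$ with coefficients of characteristic zero. Hence $H^1(F)_{\zeta_m}\neq0$.

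For the last assertion we show that an essential arrangement with $H^1(F)_{\zeta_m}\neq0$ has $d\geq m(m-1)$. Suppose not, and let $\Sigma$ be the set of intersection points of multiplicity divisible by $m$. Each $l\in\calA$ contains $s\leq(d-1)/(m-1)<m$ points of $\Sigma$, so
\[
\sum_{z\in l\cap\Sigma}\mult(z)\leq d-1+s<d+m.
\]
This sum and $d$ are multiples of $m$, so the sum is at most $d$. Adding over all lines gives $\sum_\Sigma\mult(z)^2\leq d^2$. Lemma \ref{lem: criterion}, applied to the reduction $\calV$ above, forces equality in all these bounds by $d$ and $d^2$. Fix $z\in\Sigma$. Adding over the lines through $z$ only, we find
\[
\mult(z)\,(d-\mult(z))\leq\sum_{z'\in\Sigma\setminus\{z\}}\mult(z')\leq\frac{d^2-\mult(z)^2}{m}.
\]
Since $\mult(z)<d$, this gives $d\geq(m-1)\mult(z)\geq m(m-1)$, a contradiction.
\end{proof}

We end with the consequence for complex arrangements.

\begin{cor}\label{cor: complex}
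Let $\calA$ be an essential arrangement in $\CC\PP^2$, and let $\calV$ be a local system of finite rank on $U$ over any field. If no line and no point of multiplicity $3$, $4$ or $5$ is resonant, then $H^1(U,\calV)=0$.
\end{cor}

\begin{proof}
The space $U$ has the homotopy type of a finite complex. So $\calV$ is defined over a finitely generated subring $R$ of the coefficient field, and its cohomology is computed by a finite complex of free $R$-modules. After inverting one element of $R$, we may assume that the differentials have constant rank on $\operatorname{Spec}R$, and that $\det(\tau-1)$ is a unit for each nonresonant local monodromy $\tau$. Reduction modulo a maximal ideal gives a local system over a finite field, with the same dimension of $H^1$ and no new resonant lines or points. For finite coefficients, singular and \'etale cohomology agree. Theorem \ref{thm: main}, with $p=0$ and $m=6$, shows that this dimension is zero.
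\end{proof}

\end{document}
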